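\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}

\title{Cycle sets of graphs and the Kakeya problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{LEMMA}[THM]{Lemma}
\newtheorem*{REM}{Remark}
\theoremstyle{definition}
\newtheorem{DFN}[THM]{Definition}

\begin{document}
\maketitle

\begin{abstract}
The cycle set of a graph is the set of the lengths of its cycles. Erd\H{o}s and Faudree asked how many different cycle sets occur among $n$-vertex graphs. The best previous upper bound, due to Nenadov, is $2^{n-n^{1/2-o(1)}}$, and the exponent $\frac12$ is a natural limit of the earlier methods. We prove the upper bound $2^{n-n^{0.776}}$. We also show that the arithmetic Kakeya conjecture implies the bound $2^{n-n^{1-o(1)}}$, in which the exponent $1$ is optimal. Both results follow from a reduction of the problem to the sum-difference inequalities of Katz and Tao.
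\end{abstract}

\section{Introduction}

Which sets of integers can occur as the set $\cC(G)$ of cycle lengths of a graph $G$? Many partial answers say that a long cycle, together with enough other edges, forces a large and highly structured set of lengths. Bondy~\cite{Bondy} proved that a Hamiltonian graph with $n$ vertices and more than $n^2/4$ edges is \emph{pancyclic}, that is, $\cC(G)=\{3,\ldots,n\}$. Lee and Samotij~\cite{LS} proved an asymptotic analogue for Hamiltonian subgraphs of $G(n,p)$ with $p\gg n^{-1/2}$, by finding small configurations of chords that change the length of the given cycle by a prescribed amount. At the sparse end, Buci\'c, Gishboliner, and Sudakov~\cite{BGS} showed that a Hamiltonian graph of minimum degree at least three has $n^{1-o(1)}$ cycle lengths. A linear bound was recently obtained by Chen, Hao, and Shan~\cite{CHS} and by Li, Yu, and Zhou~\cite{LYZ}.

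Erd\H{o}s and Faudree~\cite{Erdos} proposed to measure how restricted $\cC(G)$ is when nothing at all is assumed about $G$. Call $\cC(G)$ the \emph{cycle set} of $G$, and let $f(n)$ be the number of different cycle sets of $n$-vertex graphs. Faudree observed that $f(n)\ge 2^{n/2}$ for even $n\ge 4$: take the path $1,\ldots,n$ and join the vertex $1$ to an arbitrary subset of $\{n/2+1,\ldots,n\}$. Erd\H{o}s conjectured that $f(n)=o(2^n)$. Verstra\"ete~\cite{Ver} confirmed this with the bound $2^{n-n^{1/10}}$, which Nenadov~\cite{Nen} improved as follows.

\begin{THM}\label{thm_nenadov}
$f(n)\le 2^{n-\Omega(\sqrt n/\log^{3/2}n)}$.
\end{THM}

Both proofs count directly the graphs that consist of a long cycle and few other edges. They then show that a graph with more edges has a large set of cycle lengths with a short description. This approach cannot save more than about $\sqrt n$ in the exponent. Indeed, adding a clique on $\sqrt n$ consecutive vertices of an $n$-cycle creates linearly many edges but only $O(\sqrt n)$ cycle lengths. Our first result passes this barrier.

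\begin{THM}\label{thm_main}
If $n$ is sufficiently large, then $f(n)\le 2^{n-n^{0.776}}$.
\end{THM}

The exponent comes from the Kakeya problem. For $r\in\Q$, let $\pi_r(a,b)=a+rb$, and let $\pi_\infty(a,b)=b$.

\begin{DFN}\label{dfn_admissible}
A number $\beta\in(1,2]$ is \emph{admissible} if there are a finite set $R\subset(\Q\cup\{\infty\})\setminus\{-1\}$ and a constant $K$ such that every finite $\Gamma\subset\Z^2$ satisfies
\[
|\pi_{-1}(\Gamma)|\le K\max_{r\in R}|\pi_r(\Gamma)|^\beta .
\]
\end{DFN}

The number $2$ is trivially admissible, and Katz and Tao~\cite{KT} proved that $1.676$ is. Their \emph{arithmetic Kakeya conjecture} states that every $\beta\in(1,2]$ is admissible; see~\cite{GR} for this and several equivalent formulations. We show that every inequality of this kind bounds the number of cycle sets.

\begin{THM}\label{thm_general}
Let $\beta$ be admissible and let $\theta(\beta)=\frac{2\beta-1}{3\beta-2}$. Then
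\[
f(n)\le 2^{n-n^{\theta(\beta)-o(1)}}.
\]
In particular, the arithmetic Kakeya conjecture implies that $f(n)\le 2^{n-n^{1-o(1)}}$.
\end{THM}

\begin{REM}
Since $\theta(1.676)>0.776$, Theorem~\ref{thm_general} implies Theorem~\ref{thm_main}. Even the trivial value $\beta=2$ gives the exponent $\frac34$. We reach the exponent $1-o(1)$ only conditionally, and we neither prove a bound of the form $(2-c)^n$ nor improve Faudree's lower bound.
\end{REM}

We keep the counting scheme of Verstra\"ete and Nenadov. The new step is to delete the dense parts of the graph edge by edge, and to study the cycle lengths that are lost. We show that the edges can be chosen so that each lost length lies close to the start of a long, thickened arithmetic progression in $\cC(G)$. One such progression is too small to be useful. However, if many lengths are lost, then these progressions start at many different points, and a Kakeya inequality shows that their union is large. If few lengths are lost, then $\cC(G)$ is close to the cycle set of a very sparse graph.

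\medskip
\noindent\textbf{Notation.} Logarithms are to base $2$, and $L=\log n$. We always assume that $n$ is sufficiently large. The \emph{density} of a graph $X$ is $e(X)/|V(X)|$. A \emph{chord} of a path or cycle is an edge that joins two of its vertices and does not belong to it. For sets of integers $A$ and $B$, let $A+B=\{a+b: a\in A,\ b\in B\}$. Recall that $|A+B|\ge |A|+|B|-1$ if both sets are finite and nonempty. We write $[n]=\{1,\ldots,n\}$.

\section{Preliminaries}

We begin with three results on path lengths and sumsets. The first is \cite[Theorem 1.3]{CHS}, and the second is \cite[Theorem 3.1]{LYZ} (see also \cite[Lemma 2.1]{CHS}).

\begin{THM}\label{thm_chords}
Let $P$ be a path and let $F$ be a set of chords of $P$ that are incident with $N$ vertices in total. Then $P\cup F$ contains paths of at least $10^{-12}N$ different lengths between the ends of $P$.
\end{THM}

\begin{THM}\label{thm_twopaths}
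There is a constant $c_0>0$ with the following property. Let $P$ and $Q$ be vertex-disjoint paths, with one end of each specified. Let $F$ be a set of $m\ge1$ edges between $P$ and $Q$ with distinct ends on $P$. Then $P\cup Q\cup F$ contains paths of at least $c_0m$ different lengths between the specified ends.
\end{THM}

The third is the special case of \cite[Lemma 2.2]{LYZ} in which all sets have the same parameters. Estimates of this type go back to Lev~\cite{Lev}.

\begin{LEMMA}\label{lemma_lev}
Let $k\ge 8$ and $g\ge1$ be integers and let $\sigma>0$. Let $A_1,\ldots,A_k$ be finite sets of integers. Suppose that for each $i$ we have $|A_i|\ge\sigma$ and $\max A_i-\min A_i\ge g$, and that the differences of elements of $A_i$ have greatest common divisor $1$ or $2$. Then
\[
|A_1+\cdots+A_k|\ge \tfrac1{128}\min\{kg,\ k^2\sigma\}.
\]
\end{LEMMA}

Next come three facts about graphs. For (i), and for (ii), which is due to Mader, see~\cite[Chapter 1]{Diestel}. Part (iii) is due to Thomas and Wollan~\cite{TW}.

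\begin{THM}\label{thm_graphs}
\leavevmode
\begin{itemize}
\item[(i)] A graph with at most $n$ vertices and density at least $2$ has a cycle of length at most $2L$.
\item[(ii)] For $\kappa\ge1$, a graph of density at least $2\kappa$ has a subgraph of connectivity at least $\kappa$.
\item[(iii)] If $x_1,y_1,\ldots,x_k,y_k$ are distinct vertices of a $10k$-connected graph, then there are $k$ vertex-disjoint paths, the $i$th of which joins $x_i$ to $y_i$.
\end{itemize}
\end{THM}

We also need the sunflower lemma of Erd\H{o}s and Rado~\cite{ER}.

\begin{THM}\label{thm_sunflower}
Every family of more than $h!\,\rho^h$ sets of size $h$ contains $\rho$ sets whose pairwise intersections are all equal.
\end{THM}

We will use admissibility in the following form.

\begin{PROP}\label{prop_slopes}
If $\beta$ is admissible, then there are a constant $K$ and positive integers $c_1\le\cdots\le c_k\le\frac32c_1$ such that every finite $\Gamma\subset\Z^2$ satisfies
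\[
|\{x:(x,d)\in\Gamma\}|\le K\max_i|\{x+c_id:(x,d)\in\Gamma\}|^\beta.
\]
\end{PROP}
\begin{proof}
Let $R$ and $K$ be as in Definition~\ref{dfn_admissible}. Put $t_r=1/(r+1)$ for finite $r\in R$, and $t_\infty=0$. The linear form $\pi_r(a,b)$ is a nonzero multiple of $b+t_r(a-b)$. Choose an integer $w$ so large that the numbers $w+t_r$ are positive and within a factor $\frac32$ of each other. Then choose a positive integer $q$ such that all the numbers $c_r=q/(w+t_r)$ are integers. To $(x,d)$ assign the pair $(a,b)$ given by $b=wx+qd$ and $a=b+x$. Then $a-b=x$ and $b+t_r(a-b)=(w+t_r)(x+c_rd)$. Apply Definition~\ref{dfn_admissible} to the image of $\Gamma$.
\end{proof}

Finally, few sets contain a large sumset. The greedy argument is similar to that of the fingerprint lemma in~\cite{Nen}.

\begin{PROP}\label{prop_count}
Let $u\ge\sqrt n$. At most $2^{n-u/3}$ subsets of $[n]$ contain a set $A+B$ with $|A|\ge u$ and $|B|\ge L^2$.
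\end{PROP}
\begin{proof}
We may assume that $|B|=k=\lceil L^2\rceil$ and $\min B=0$, so that $A$ and $B$ lie in $\{0,\ldots,n\}$. If $|U|<u/2$, then $\sum_{a\in A}|(a+B)\cap U|\le k|U|<k|A|/2$. Hence some translate $a+B$ has more than $k/2$ elements outside $U$. Adding such translates one at a time, we find $A_0\subset A$ with $|A_0|\le u/k+1$ and $|A_0+B|\ge u/2$. There are at most $(n+1)^{k+u/k+1}=2^{o(u)}$ choices for $(A_0,B)$. For each of them, at most $2^{n-u/2}$ subsets of $[n]$ contain $A_0+B$.
\end{proof}

\section{Main Theorem}

Call an $n$-vertex graph $G$ \emph{$u$-rich} if $\cC(G)$ contains a set $A+B$ with $|A|\ge u$ and $|B|\ge L^2$. Theorem~\ref{thm_general} will follow from the next structural statement.

\begin{THM}\label{thm_structure}
Let $\beta$ be admissible, let $\frac12<\gamma<\theta(\beta)$, and let $u=n^\gamma$, where $n$ is sufficiently large. Let $G$ be an $n$-vertex graph with a cycle $H$ of length at least $n-u$. If $G$ is not $u$-rich, then it has a subgraph $G'$, consisting of $H$ and at most $n/(10L)$ other edges, such that $|\cC(G)\setminus\cC(G')|\le n/10$.
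\end{THM}

The proof has three independent parts. First, we show that the edges outside $H$ are confined to about $u$ vertices, so that they form a dense graph if there are many of them. Second, we describe the lengths that are lost when a suitable edge of a dense subgraph is deleted. Third, we show that only few lengths can be lost in this way. The parts are combined in Section~\ref{section_counting}.

\subsection{Vertices of Degree at Least Three}

\begin{THM}\label{thm_branch}
Let $u\ge\sqrt n$ and let $G$ be an $n$-vertex graph with a cycle $H$ of length at least $n-u$. If more than $uL^{14}$ vertices of $H$ have degree at least three in $G$, then $G$ is $u$-rich.
\end{THM}

We will use the following observation about \emph{fans}. Let $P$ be a path of length $w$, and let $y\notin V(P)$ have neighbors in positions $p_1<\cdots<p_s$ on $P$. For $i<j$, there is a cycle through $y$ of length $p_j-p_i+2$, and a path through $y$ between the ends of $P$ of length $w-p_j+p_i+2$. Taking $i\le s/2<j$, we see that each of these two sets of lengths contains a sum of two sets of size at least $\lfloor s/2\rfloor$.

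We first deal with chords of $H$. The idea of working in disjoint pairs of subpaths comes from~\cite{BGS}.

\begin{LEMMA}\label{lemma_chords}
Let $u\ge\sqrt n$. If $N\ge uL$ vertices of a cycle $H$ in an $n$-vertex graph $G$ are ends of chords of $H$, then $G$ is $u$-rich.
\end{LEMMA}
\begin{proof}
It suffices to find $A+B\subset\cC(G)$ with $|A|,|B|=\Omega(N)$. Delete two edges of $H$ to obtain paths $P$ and $Q$, each containing at least $N/3$ ends of chords. If each of the two paths has at least $N/6$ vertices incident with its own chords, then apply Theorem~\ref{thm_chords} to both and join the resulting paths by the two deleted edges.

Otherwise, by symmetry, there is a set $F$ of $m\ge N/6$ edges between $P$ and $Q$ with distinct ends on $P$. Choose $y\in V(Q)$ so that each component of $Q-y$ meets at most $m/2$ edges of $F$. If $y$ meets at least $m/3$ of them, then we use the fan formed by $y$ and $P$. If not, then $Q-y$ has two components $Q_1$ and $Q_2$, each meeting at least $m/6$ edges of $F$.

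Let $P_1$ be the shortest initial segment of $P$ that sends at least $m/12$ edges of $F$ to one of these components, say to $Q_1$. Then $P_2=P-V(P_1)$ sends at least $m/12$ edges of $F$ to $Q_2$. Apply Theorem~\ref{thm_twopaths} to $(P_1,Q_1)$ and to $(P_2,Q_2)$. The specified vertices are the ends of the edge of $P$ between $P_1$ and $P_2$, and the two neighbors of $y$ on $Q$. That edge and the vertex $y$ join any two of the resulting paths, one from each pair, into a cycle.
\end{proof}

Vertices outside $H$ need a separate argument, as each of them can be used only once by a cycle.

\begin{LEMMA}\label{lemma_centers}
Let $u\ge\sqrt n$, and let $H$ be a cycle in an $n$-vertex graph $G$. Suppose that each of $z$ vertices outside $H$ is assigned a set of $d\ge L^9$ of its neighbors on $H$, and that these sets are disjoint. If $zd\ge uL^{12}$, then $G$ is $u$-rich.
\end{LEMMA}
\begin{proof}
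Call the $z$ vertices \emph{centers} and their $N=zd$ assigned neighbors \emph{marks}. Delete an edge of $H$ and cut the resulting path into $z$ vertex-disjoint subpaths, each containing $d$ marks. We call them \emph{blocks} and number them $1,\ldots,z$ in order. The \emph{weight} of a pair consisting of a center and a block is the number of marks of that center in that block.

There are a power of two $s$ and a parity such that the pairs with weight in $[s,2s)$ and with block number of that parity have total weight at least $N/(4L)$. Call these pairs \emph{heavy}, and put $D=d/s$. There are at least $zD/(8L)$ heavy pairs, and each center and each block belongs to at most $D$ of them.

\medskip
\noindent\emph{Case 1: $D\le L^6$.} Then $s\ge L^3$. Greedily choose $\mu\ge z/(16L)$ heavy pairs with distinct centers and distinct blocks. The fan of the $i$th pair gives paths between the ends of its block with all lengths in a set $A_i+B_i$, where $|A_i|,|B_i|\ge s/2$. The blocks can be replaced by such paths independently, so $\cC(G)$ contains a translate of $(A_1+\cdots+A_\mu)+B_1$. Here $|B_1|\ge L^2$ and
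\[
|A_1+\cdots+A_\mu|\ge\mu\Big(\frac s2-1\Big)\ge\frac{zs}{64L}=\frac{N}{64LD}\ge u .
\]

\noindent\emph{Case 2: $D>L^6$.} For each center, list in order the blocks with which it forms a heavy pair. Divide this list into consecutive \emph{triples}, discarding at most two blocks. We regard each triple as labeled by its center. This gives at least $zD/(32L)$ triples in total. The \emph{span} of a triple is the difference between its last and first block numbers; it is at least $4$. Hence there is a power of two $h\ge4$ such that at least $zD/(32L^2)$ triples have span in $[h,2h)$. The triples of one center occupy disjoint ranges of block numbers, so at most $z/h$ of them have span at least $h$. Therefore
\begin{equation}\label{eq_zh}
\frac zh\ge\frac{D}{32L^2}\ge\frac{L^4}{32}.
\end{equation}

Divide the sequence of blocks into \emph{windows} by cutting either at the even multiples of $2h$ or at the odd multiples of $2h$. For one of these two choices, there is a set $\cT$ of at least $zD/(64L^2)$ triples of span in $[h,2h)$, each lying inside a window. There are at most $z/h$ windows. Each consists of at most $4h$ blocks, and so contains at most $4hD$ triples of $\cT$, at most four of them with any given center.

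Let $k=\lceil z/(hL^3)\rceil$ and $a=\lceil h/L^3\rceil\le h$. By \eqref{eq_zh}, $8\le k\le 2z/(hL^3)$. We claim that we can select $2k$ windows, and $a$ triples of $\cT$ in each of them, so that the selected triples have distinct centers and distinct first blocks. Suppose that fewer than $2k$ windows have been treated. The number of triples of $\cT$ that lie in a treated window or have a used center is at most $2k(4hD+aD)\le 20zD/L^3\le|\cT|/2$. So some new window contains at least $hD/(128L^2)$ triples of $\cT$ with unused centers. Selecting one of these excludes at most $D+4\le 2D$ of them. Thus we can select at least $h/(256L^2)$ triples, and hence at least $a$. This proves the claim.

Regard the $i$th selected window as a subpath $W_i$ of $H$. Let $A_i$ be the set of lengths of the paths between its ends that use only $W_i$ and its $a$ selected centers. Then $\cC(G)$ contains a translate of $A_1+\cdots+A_{2k}$. We now verify the hypotheses of Lemma~\ref{lemma_lev}.

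A selected triple gives three marks of its center, one from each block, in positions $p_1<p_2<p_3$ on $W_i$. As the three block numbers have the same parity, these positions are more than $d$ apart. Also, $p_3-p_1>(h-1)d$. By passing through the center, we can shorten $W_i$ by each of
\[
p_2-p_1-2,\qquad p_3-p_2-2,\qquad p_3-p_1-2 .
\]
The last number exceeds the sum of the other two by $2$. Hence the differences of elements of $A_i$ have greatest common divisor $1$ or $2$. Moreover, $\max A_i-\min A_i\ge hd/2$.

Next, we show that $|A_i|\ge10^{-13}as$. If $s\ge4$, then the first block of each selected triple, together with its center, has paths of at least $s-1$ lengths between its ends. So $|A_i|\ge a(s-2)\ge as/2$.

Suppose that $s\le2$. From each selected triple in $W_i$, take two of $p_1,p_2,p_3$ of the same parity. This parity is the same for at least $a/2$ of the triples. Form an auxiliary path on the positions of this parity, and join each of these pairs by a chord. Every edge and every chord of the auxiliary path represents a path of length two in $G$, and the middle vertices of these paths are all distinct. Theorem~\ref{thm_chords} gives at least $10^{-12}a$ path lengths between the ends of the auxiliary path. The corresponding paths in $G$ are twice as long, and extend to the ends of $W_i$ by at most one fixed edge on each side. Thus $|A_i|\ge10^{-12}a\ge10^{-13}as$.

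Let $g=hd/2$ and $\sigma=10^{-13}as$. Then $kg\ge N/(2L^3)$ and, by \eqref{eq_zh},
\[
k^2\sigma\ge 10^{-13}\,\frac{zs}{L^9}\cdot\frac zh\ge 10^{-13}\,\frac{N}{32L^{11}} .
\]
By Lemma~\ref{lemma_lev}, both $A_1+\cdots+A_k$ and $A_{k+1}+\cdots+A_{2k}$ have at least $N/L^{12}\ge u$ elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_branch}]
By Lemma~\ref{lemma_chords}, we may assume that at least $uL^{14}/2$ vertices of $H$ have a neighbor outside $H$. Assign each of them to one such neighbor. There are at most $u$ outside vertices, so those that receive fewer than $L^9$ vertices receive at most $uL^9$ in total. Divide the other outside vertices into at most $L$ dyadic classes according to the number of vertices they receive. In one class, each of $z$ vertices receives at least $d\ge L^9$ vertices, where $zd\ge uL^{13}/6$. Now apply Lemma~\ref{lemma_centers}.
\end{proof}

\subsection{Cycles Through a Dense Subgraph}

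\begin{DFN}
Let $\rho$ be a positive integer. An integer $\ell$ is a \emph{$\rho$-apex} of a set $S$ if there is an integer $v$ such that
\[
\ell+jv+2i\in S\qquad\text{for all integers } 0\le i\le j\le\rho .
\]
\end{DFN}

\begin{THM}\label{thm_dense}
Let $G$ be a graph with at most $n$ vertices, and let $G_0$ be a subgraph of density at least $\rho L^5$. Then $G_0$ has an edge $e$ such that the length of every cycle of $G$ through $e$ differs by at most $\rho L^3$ from a $\rho$-apex of $\cC(G)$.
\end{THM}

The difficulty is that the cycle through $e$ is arbitrary. It may use every vertex of $G_0$, and it may travel a long way between two visits to $G_0$. We therefore make no attempt to control the amount by which a modification changes its length. We only look for many modifications that can be made independently. The first lemma builds them from short even cycles, which Liu and Montgomery~\cite{LM} used in a similar way to adjust path lengths.

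\begin{LEMMA}\label{lemma_link}
Let $Y$ be a bipartite graph with at most $n$ vertices and connectivity at least $3sL$, and let $x_1,y_1,\ldots,x_s,y_s$ be distinct vertices of $Y$. Then $Y$ has $s$ vertex-disjoint subgraphs, the $i$th of which contains two paths from $x_i$ to $y_i$ whose lengths differ by exactly $2$.
\end{LEMMA}
\begin{proof}
Deleting at most $2s+2sL$ vertices from $Y$ leaves minimum degree at least $4$. By Theorem~\ref{thm_graphs}(i), we can thus greedily find vertex-disjoint cycles $O_1,\ldots,O_s$ of length at most $2L$ that avoid the given vertices. As $O_i$ is even, it has two vertices $a_i$ and $b_i$ that divide it into paths whose lengths differ by $2$. Delete all other vertices of these cycles. The remaining graph is $20s$-connected. By Theorem~\ref{thm_graphs}(iii), it contains $2s$ vertex-disjoint paths joining each $x_i$ to $a_i$ and each $b_i$ to $y_i$. The $i$th subgraph consists of $O_i$ and its two paths.
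\end{proof}

The second lemma supplies the edge $e$. Its proof is the sampling argument of Bodwin and Patel~\cite{BP} for fault-tolerant spanners.

\begin{LEMMA}\label{lemma_detour}
Let $q$ be a positive integer, and let $X$ be a graph with at most $n$ vertices and density greater than $8q$. Then $X$ has a subgraph $X'$ with at least one edge and the following property. For every edge $xy$ of $X'$ and every set $F$ of at most $q$ vertices other than $x$ and $y$, the graph $X'-F$ has a cycle through $xy$ of length at most $2L$.
\end{LEMMA}
\begin{proof}
Suppose not. By repeatedly deleting an edge that violates the property, we obtain an ordering $e_1,\ldots,e_m$ of $E(X)$ and sets $F_i$ of at most $q$ vertices, with $F_i$ disjoint from $e_i$. Every cycle of length at most $2L$ whose first edge in this ordering is $e_i$ meets $F_i$.

Sample each vertex independently with probability $p=1/(2q)$. Retain $e_i$ if both its ends are sampled and no vertex of $F_i$ is. This has probability at least $p^2/2$. The retained edges contain no cycle of length at most $2L$, since its first edge would not have been retained. By Theorem~\ref{thm_graphs}(i), their number is at most twice the number of sampled vertices. Taking expectations gives $mp^2/2\le2p|V(X)|$. Hence $m\le 8q|V(X)|$, a contradiction.
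\end{proof}

\begin{LEMMA}\label{lemma_cube}
Let $r\ge2$ be an integer, let $G$ be a graph with at most $n$ vertices, and let $G_0$ be a subgraph of density at least $4rL^2$. Then $G_0$ has an edge $e$ with the following property. For every cycle $C$ of $G$ through $e$, there are integers $\ell,\delta_1,\ldots,\delta_r$ such that $|C|\le\ell\le|C|+2r+2L$ and
\begin{equation}\label{eq_cube}
\{\ell\}+\{0,\delta_1,\delta_1+2\}+\cdots+\{0,\delta_r,\delta_r+2\}\subset\cC(G).
\end{equation}
\end{LEMMA}
\begin{proof}
Pass to a bipartite subgraph of $G_0$ with at least half of the edges, and apply Theorem~\ref{thm_graphs}(ii). This gives a bipartite subgraph $X$ of connectivity $\kappa\ge rL^2$. Let $t=|V(X)|$, so that $e(X)\ge\kappa t/2$. Apply Lemma~\ref{lemma_detour} to $X$ with $q=2r$, and let $e$ be any edge of the resulting graph $X'$.

Let $C$ be a cycle through $e$. As long as the current cycle has fewer than $2r$ vertices in $X$, we extend it as follows. Take an edge $xy$ of $X'$ on it, and let $F$ be the set of its other vertices in $X$. Replace $xy$ by the rest of a cycle through $xy$ in $X'-F$ of length at most $2L$. This adds between $1$ and $2L$ vertices, all of them in $X$, and the new cycle again contains an edge of $X'$. We end with a cycle $C'$ that has at least $2r$ vertices in $X$, and whose length $\ell$ satisfies $|C|\le\ell\le|C|+2r+2L$. There are two cases.

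\medskip
\noindent\emph{Case 1: at least $\kappa t/4$ edges of $X$ have no end on $C'$.} By Theorem~\ref{thm_graphs}(ii), $X-V(C')$ has a subgraph $Y$ of connectivity at least $\kappa/8\ge3rL$. By Menger's theorem, $X$ contains $2r$ vertex-disjoint paths from $V(C')\cap V(X)$ to $V(Y)$, each meeting $C'$ and $Y$ only in its ends. Let $w_1,\ldots,w_{2r}$ be their ends on $C'$ in cyclic order, and let $y_1,\ldots,y_{2r}$ be the corresponding ends in $Y$. Apply Lemma~\ref{lemma_link} to the pairs $y_{2i-1},y_{2i}$. The arc of $C'$ from $w_{2i-1}$ to $w_{2i}$ can now be kept, or replaced by either of two paths whose lengths differ by $2$. These $r$ choices are independent, which gives \eqref{eq_cube}.

\medskip
\noindent\emph{Case 2: $m\ge\kappa t/4$ edges of $X$ have an end on $C'$.} Let $D$ be the graph on $V(X)$ formed by these edges, and let $b=8r$. List the vertices of $X$, starting with those on $C'$ in the order in which they appear on $C'$. Give each vertex $x$ the weight $\deg_D(x)+m/t$. The total weight is $3m$, and each weight is at most $2t\le m/b$. Hence we can cut the list into at most $4b$ \emph{groups} of consecutive vertices, each of weight at most $2m/b$. Every group has at most $2t/b$ vertices and meets at most $2m/b$ edges of $D$.

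We greedily choose $r$ disjoint sets $U_1,\ldots,U_r$, each the union of one or two groups. Fewer than $r$ such sets contain fewer than $b/4$ groups, and so meet fewer than $m/2$ edges of $D$. Hence some one or two unused groups span at least $m/(32b^2)$ edges of $D$, and we take their union as the next set $U_i$. The density of $D[U_i]$ is at least
\[
\frac{m/(32b^2)}{4t/b}\ge\frac{\kappa}{4096r}\ge14L .
\]
So $D[U_i]$ has a subgraph $Y_i$ of connectivity at least $7L$.

Every edge of $Y_i$ has an end on $C'$, so $Y_i$ has at least three vertices on $C'$. Consider each group in $U_i$. If it contains exactly one vertex of $V(Y_i)\cap V(C')$, delete this vertex from $Y_i$. If it contains at least two, take the arc of $C'$ from the first of them to the last. We obtain one or two arcs for each $i$, and we delete at most one vertex, so $Y_i$ still has connectivity at least $6L$.

Since groups consist of consecutive vertices, all the arcs obtained for $1\le i\le r$ are vertex-disjoint. The graphs $Y_i$ are also vertex-disjoint, and every vertex of $Y_i$ on $C'$ lies on one of the arcs obtained for $i$. Apply Lemma~\ref{lemma_link} in $Y_i$, pairing the two ends of each of these arcs. Replacing the arcs by the resulting paths gives a cycle. For each $i$, this can be done in two ways whose total lengths differ by $2$. The replacements for different $i$ are independent, which again gives \eqref{eq_cube}.
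\end{proof}

It remains to find many disjoint sets of the numbers $\delta_i$ with equal sums. The use of sunflowers for this purpose is due to Erd\H{o}s and S\'ark\"ozy~\cite{ES}.

\begin{proof}[Proof of Theorem~\ref{thm_dense}]
Let $h=\lceil L\rceil+2$ and $r=2h^2\rho$. Then $4rL^2\le\rho L^5$ and $2r+2L\le\rho L^3$. Take the edge $e$ from Lemma~\ref{lemma_cube}. It suffices to show that every $\ell$ satisfying \eqref{eq_cube} is a $\rho$-apex of $\cC(G)$.

For $J\subset[r]$, the sum $\sum_{i\in J}\delta_i$ is a difference of two cycle lengths, so it takes fewer than $2n$ values. There are at least $(r/h)^h=(2h\rho)^h\ge4n\cdot h!\,\rho^h$ subsets of $[r]$ of size $h$. Hence more than $h!\,\rho^h$ of them have the same sum. Apply Theorem~\ref{thm_sunflower} to these subsets and remove the common intersection. We obtain disjoint nonempty sets $J_1,\ldots,J_\rho\subset[r]$ with the same sum $v$. Given $0\le i\le j\le\rho$, use in \eqref{eq_cube} exactly the indices in $J_1\cup\cdots\cup J_j$, choosing the larger option for $i$ of them. This shows that $\ell+jv+2i\in\cC(G)$.
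\end{proof}

\subsection{Sets with Many Apexes}

In this subsection, the \emph{cell} of an integer $y$ is the integer $\lfloor y/\rho\rfloor$. Implied constants depend only on $\beta$.

\begin{THM}\label{thm_apex}
Let $\beta$ be admissible, and let $\rho$ be a multiple of $4$ with $L\le\rho\le\sqrt n$. Suppose that the $\rho$-apexes of a set $S\subset[n]$ have at least $n/(\rho L^4)$ different cells. Then $S$ contains a set $A+B$ with
\[
|A|\ge\frac{\rho^2}{L^8}\Big(\frac n{\rho^2}\Big)^{1/\beta}\qquad\text{and}\qquad|B|\ge\frac\rho4 .
\]
\end{THM}

A direct application of Proposition~\ref{prop_slopes} would use only boundedly many terms of each progression. To profit from their length, we first split the configuration modulo a prime slightly larger than $\rho$. A related strengthening of sum-difference inequalities appears in the work of Pohoata and Zakharov~\cite{PZ}.

\begin{proof}
Let $B=\{0,2,4,\ldots,\rho/2\}$, let $T=\{y: y+B+B\subset S\}$, and let $A=T+B$. Then $A+B\subset S$. Let $\cK$ be the set of cells of elements of $T$, and let $M=|\cK|$. Elements of $T$ with different cells of the same parity give disjoint translates of $B$, so $|A|\ge M\rho/8$. It therefore suffices to prove that
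\begin{equation}\label{eq_goal}
M\rho=\Omega\Big(\frac{n}{L^7}\Big(\frac n{\rho^2}\Big)^{1/\beta-1}\Big).
\end{equation}

Let $\cX$ be the set of cells of apexes. For each $x\in\cX$, fix an apex $\ell_x$ with cell $x$ and a corresponding integer $v_x$. Then $|v_x|\le n/\rho$ and
\begin{equation}\label{eq_inT}
\ell_x+jv_x\in T\qquad\text{for all integers }\rho/2\le j\le\rho .
\end{equation}

Suppose that $|v_x|\le\rho$. Then the cells of the numbers in \eqref{eq_inT} form an interval of at least $\max\{1,|v_x|/2\}$ integers, at distance at most $|v_x|/2+1$ from $x$. So there is a maximal interval $I\subset\cK$ at distance at most $2|I|$ from $x$. At most $5M$ integers $x$ have this property. If at least half of the elements of $\cX$ satisfy $|v_x|\le\rho$, then $M\rho\ge n/(10L^4)$, which implies \eqref{eq_goal}. Otherwise, we discard these elements. Thus we may assume that $|\cX|\ge n/(2\rho L^4)$ and that $|v_x|>\rho$ for all $x\in\cX$.

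Let $c_1,\ldots,c_k$ be given by Proposition~\ref{prop_slopes}. Let $\Lambda$ be the set of integers $\lambda$ with $\rho/2\le c_i\lambda\le\rho$ for all $i$. Since $c_k\le\frac32c_1$, we have $|\Lambda|=\Omega(\rho)$. For $x\in\cX$, let
\[
D_x=\{\lfloor\lambda v_x/\rho\rfloor:\lambda\in\Lambda\}\subset[-n,n].
\]
As $|v_x|>\rho$, we have $|D_x|=|\Lambda|\le\rho$. If $d=\lfloor\lambda v_x/\rho\rfloor$, then $x+c_id$ differs by at most $c_k+1$ from the cell of $\ell_x+c_i\lambda v_x$. Let $\cK'$ be the set of integers within distance $c_k+1$ of $\cK$. Then $|\cK'|=O(M)$ and, by \eqref{eq_inT},
\begin{equation}\label{eq_inK}
x+c_id\in\cK'\qquad\text{for all }x\in\cX,\ d\in D_x,\ 1\le i\le k .
\end{equation}

There are $\Omega(\rho L^2)$ primes between $\rho L^3$ and $2\rho L^3$, and at most $L$ of them divide any given nonzero integer of absolute value at most $2n$. If $p$ is a random one of these primes, then a given element of $D_x$ is congruent modulo $p$ to another element of $D_x$ with probability $O(1/L)$. Hence we can fix $p$ so that the sets $D_x$ meet, on average over $x\in\cX$, at least $|\Lambda|/2$ residue classes modulo $p$.

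For residues $a$ and $b$ modulo $p$, let $\cX_{a,b}$ be the set of those $x\in\cX$ with $x\equiv a$ for which $D_x$ contains some $d\equiv b$. By the choice of $p$, and since $\cX\subset[0,n/\rho]$,
\begin{equation}\label{eq_slices}
\sum_{a,b}|\cX_{a,b}|\ge\frac{|\cX||\Lambda|}2=\Omega\Big(\frac n{L^4}\Big)
\qquad\text{and}\qquad
|\cX_{a,b}|\le\frac n{\rho p}+1\le\frac{2n}{\rho^2}.
\end{equation}
Let $\nu(y)$ be the number of elements of $\cK'$ congruent to $y$ modulo $p$. Apply Proposition~\ref{prop_slopes} to the set of pairs $(x,d)$ with $x\in\cX$, $d\in D_x$, $x\equiv a$, and $d\equiv b$. By \eqref{eq_inK}, this gives
\[
|\cX_{a,b}|^{1/\beta}=O\Big(\sum_{i=1}^k\nu(a+c_ib)\Big).
\]
For each $i$, we have $\sum_{a,b}\nu(a+c_ib)=p|\cK'|=O(M\rho L^3)$. Therefore
\[
\sum_{a,b}|\cX_{a,b}|\le\Big(\frac{2n}{\rho^2}\Big)^{1-1/\beta}\sum_{a,b}|\cX_{a,b}|^{1/\beta}
=O\Big(\Big(\frac{n}{\rho^2}\Big)^{1-1/\beta}M\rho L^3\Big).
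\]
Together with the lower bound in \eqref{eq_slices}, this proves \eqref{eq_goal}.
\end{proof}

\subsection{Counting Cycle Sets}\label{section_counting}

\begin{proof}[Proof of Theorem~\ref{thm_structure}]
Let $W$ consist of the vertices outside $H$ and the vertices of $H$ of degree at least three. Every edge outside $H$ has both ends in $W$. Since $G$ is not $u$-rich, Theorem~\ref{thm_branch} gives $|W|\le2uL^{14}$. Put
\[
\rho=4\Big\lfloor\frac n{uL^{21}}\Big\rfloor=n^{1-\gamma-o(1)} .
\]
As $\frac12<\gamma<1$, we have $4L^2\le\rho\le\sqrt n$.

Starting from $G$, we delete edges one at a time. As long as more than $n/(10L)$ edges outside $H$ remain, they form a graph on $W$ of density at least $n/(20uL^{15})\ge\rho L^5$. Apply Theorem~\ref{thm_dense} to this subgraph of the current graph, and delete the edge that it provides. Let $G'$ be the final graph. It consists of $H$ and at most $n/(10L)$ other edges.

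Consider a length in $\cC(G)\setminus\cC(G')$. At the step when it disappeared, it was the length of a cycle through the deleted edge. So it lies within $\rho L^3$ of a $\rho$-apex of the cycle set at that step, which is also a $\rho$-apex of $\cC(G)$. The apexes with a given cell account for at most $3\rho L^3$ lengths in this way.

Suppose that $|\cC(G)\setminus\cC(G')|>n/10$. Then the $\rho$-apexes of $\cC(G)$ have at least $n/(\rho L^4)$ different cells. By Theorem~\ref{thm_apex}, $\cC(G)$ contains a set $A+B$ with $|B|\ge L^2$ and
\[
|A|\ge n^{1/\beta+(1-\gamma)(2-2/\beta)-o(1)} .
\]
The inequality $1/\beta+(1-\gamma)(2-2/\beta)>\gamma$ is equivalent to $\gamma<\theta(\beta)$. Hence $|A|\ge u$, and $G$ is $u$-rich, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_general}]
Fix $\gamma$ with $\frac12<\gamma<\theta(\beta)$, and let $u=n^\gamma$. The graphs with no cycle of length at least $n-u$ have at most $2^{n-u}$ cycle sets. By Proposition~\ref{prop_count}, the $u$-rich graphs have at most $2^{n-u/3}$ cycle sets.

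Every other graph $G$ has a subgraph $G'$ as in Theorem~\ref{thm_structure}. Up to isomorphism, there are at most $n\cdot(n^2)^{n/(10L)}=n2^{n/5}$ choices for $G'$. There are at most $\sum_{i\le n/10}\binom ni\le2^{0.47n}$ choices for $\cC(G)\setminus\cC(G')$. Altogether,
\[
f(n)\le2^{n-u}+2^{n-u/3}+2^{0.7n}\le2^{n-u/4}.
\]
Since $\gamma$ can be taken arbitrarily close to $\theta(\beta)$, the first assertion follows. The second holds because $\theta(\beta)\to1$ as $\beta\to1$.
\end{proof}

\section{Concluding Remarks}

\subsection{Graphs without dense subgraphs}

The Kakeya inequality was needed only to handle dense subgraphs. Suppose that every subgraph of $G$ has density at most $d$, where $1\le d\le n^{1/3}$, and let $u=n/(dL^{16})$. If $G$ has a cycle $H$ of length at least $n-u$ and is not $u$-rich, then Theorem~\ref{thm_branch} shows that at most $2duL^{14}\le n/(10L)$ edges lie outside $H$. By the count above, such graphs have at most $2^{n-n/(4d\log^{16}n)}$ cycle sets. In particular, the bound $2^{n-n^{1-o(1)}}$ holds unconditionally for graphs of degeneracy $n^{o(1)}$, a class that contains Faudree's examples.

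\subsection{The growth rate}

It remains open whether $f(n)\le(2-c)^n$ for some $c>0$. Our argument cannot show this, even under the arithmetic Kakeya conjecture, since each of its three parts loses at least a power of $\log n$. We suspect that $f(n)=2^{n/2+o(n)}$.

A more accessible goal is to prove the bound $2^{n-n^{1-o(1)}}$ unconditionally. Our proof treats the progressions that come from different dense subgraphs as unrelated. If a single cycle could be routed through several of these subgraphs, then $\cC(G)$ would contain sums of such progressions, and these overlap less easily. We do not know how to do this while keeping enough control over the length of the cycle.

\begin{thebibliography}{99}
\small

\bibitem{BP} G.~Bodwin and S.~Patel, A trivial yet optimal solution to vertex fault tolerant spanners, in: \emph{Proc. ACM Symposium on Principles of Distributed Computing}, 2019, 541--543.

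\bibitem{Bondy} J.~A.~Bondy, Pancyclic graphs I, \emph{J. Combin. Theory Ser. B} 11 (1971), 80--84.

\bibitem{BGS} M.~Buci\'c, L.~Gishboliner, and B.~Sudakov, Cycles of many lengths in Hamiltonian graphs, \emph{Forum Math. Sigma} 10 (2022), e70.

\bibitem{CHS} G.~Chen, Y.~Hao, and S.~Shan, Hamiltonian graphs have linearly many cycle lengths, arXiv:2612.39949.

\bibitem{Diestel} R.~Diestel, \emph{Graph Theory}, 5th ed., Springer, 2017.

\bibitem{Erdos} P.~Erd\H{o}s, Some recent problems and results in graph theory, \emph{Discrete Math.} 164 (1997), 81--85.

\bibitem{ER} P.~Erd\H{o}s and R.~Rado, Intersection theorems for systems of sets, \emph{J. London Math. Soc.} 35 (1960), 85--90.

\bibitem{ES} P.~Erd\H{o}s and A.~S\'ark\"ozy, Arithmetic progressions in subset sums, \emph{Discrete Math.} 102 (1992), 249--264.

\bibitem{GR} B.~Green and I.~Z.~Ruzsa, On the arithmetic Kakeya conjecture of Katz and Tao, \emph{Period. Math. Hungar.} 78 (2019), 135--151.

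\bibitem{KT} N.~H.~Katz and T.~Tao, New bounds for Kakeya problems, \emph{J. Anal. Math.} 87 (2002), 231--263.

\bibitem{LS} C.~Lee and W.~Samotij, Pancyclic subgraphs of random graphs, \emph{J. Graph Theory} 71 (2012), 142--158.

\bibitem{Lev} V.~F.~Lev, Addendum to ``Structure theorem for multiple addition'', \emph{J. Number Theory} 65 (1997), 96--100.

\bibitem{LYZ} C.~Li, G.~Yu, and B.~Zhou, Cycles in Hamiltonian graphs of minimum degree at least three, arXiv:2612.40843.

\bibitem{LM} H.~Liu and R.~Montgomery, A solution to Erd\H{o}s and Hajnal's odd cycle problem, \emph{J. Amer. Math. Soc.} 36 (2023), 1191--1234.

\bibitem{Nen} R.~Nenadov, Improved bound on the number of cycle sets, \emph{Combinatorial Theory} 6(1) (2026), \#17.

\bibitem{PZ} C.~Pohoata and D.~Zakharov, Generalized arithmetic Kakeya, preprint, 2024.

\bibitem{TW} R.~Thomas and P.~Wollan, An improved linear edge bound for graph linkages, \emph{European J. Combin.} 26 (2005), 309--324.

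\bibitem{Ver} J.~Verstra\"ete, On the number of sets of cycle lengths, \emph{Combinatorica} 24 (2004), 719--730.

\end{thebibliography}

\end{document}
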